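\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\Xint#1{\mathchoice
{\XXint\displaystyle\textstyle{#1}}{\XXint\textstyle\scriptstyle{#1}}%
{\XXint\scriptstyle\scriptscriptstyle{#1}}%
{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\DD}{\mathbb D}
\newcommand{\D}{\mathscr D}
\newcommand{\M}{\mathcal M}
\newcommand{\s}{\sigma}
\DeclareMathOperator{\Lip}{Lip}

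\title[Bump conditions for Radon transforms]{Sharp bump conditions for singular and maximal Radon transforms on spaces of homogeneous type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two-weight norm inequalities for a class of operators on spaces of homogeneous type whose kernels may be singular measures. It includes the Hilbert transform along the parabola and the spherical maximal operator. We assume only the necessary condition that the inequality hold one scale at a time, together with the $A_p$ condition, both strengthened by logarithmic bumps. For double and for separated bumps we find the exact range of logarithmic exponents for the class of singular integrals, and the range up to its boundary for the class of maximal operators. In place of sparse domination, we dominate an operator by its own single-scale pieces, restricted to thin sets.
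\end{abstract}

\maketitle

\section{Introduction and main results}

Fix $1<p<\infty$. We say that an operator $T$ is bounded for the pair of weights $(u,\s)$ if
\begin{equation}\label{eq:two}
\|T(f\s)\|_{L^p(u)}\le C\|f\|_{L^p(\s)}.
\end{equation}
The two-weight $A_p$ condition says that \eqref{eq:two} holds for averages over balls, one scale at a time. The theory of bump conditions shows that slightly more than this controls all scales at once. Neugebauer \cite{Ne} raised the weights to a power greater than one, and P\'erez \cite{Pe95} showed that for the maximal operator a logarithm is enough. For Calder\'on--Zygmund operators the double bump theorem is due to Lerner \cite{Le} and, for $p=2$, to Nazarov, Reznikov, Treil and Volberg \cite{NRTV}. Separated logarithmic bumps were treated in \cite{CRV}. Anderson, Cruz-Uribe and Moen \cite{ACM} proved both results on spaces of homogeneous type, and Zhou \cite{Zh} recently proved the separated bump conjecture in $L^2$.

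These theorems use the smoothness of the kernel. Much less is known when the kernel is a singular measure, as it is for
\[ Hf(x)=\mathrm{p.v.}\int_\R f(x_1-t,x_2-t^2)\,\frac{dt}{t} \]
and for spherical means. There are one-weight results based on interpolation with change of measure \cite{DR,Wa}, and precise results for power weights \cite{DV,FRS}. There are also sparse bounds \cite{BRS,CO,CDPV,Hu,La,Ob}. These replace the curve or sphere by $L^r$ averages over balls, so they require a fixed amount of extra integrability from the weights, and the resulting conditions are far from necessary (see the discussion of power weights in \cite{La}).

In this paper we extend the bump theory to such operators and determine the size of the bumps. To our knowledge, these are the first two-weight conditions for singular Radon transforms that come within a logarithm of the single-scale conditions.

\medskip

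We begin with some definitions. Let $(X,\rho,\mu)$ be a space of homogeneous type: $\rho$ is a quasimetric and $\mu$ is a doubling Borel measure, positive and finite on balls. Since a power of $\rho$ is equivalent to a metric \cite{MS}, we take $\rho$ to be a metric. Fix $0<\kappa<1$ and let
\[ r_k=\kappa^k,\qquad A_kf(x)=\dashint_{B(x,r_k)}f\,d\mu,\qquad k\in\Z. \]
We write $M$ for the centered Hardy--Littlewood maximal operator. Functions are real-valued and Borel, weights are non-negative and finite a.e., and $L^\infty_c$ denotes the bounded functions with bounded support. Operators are applied to functions in $L_c^\infty$; the functions $f$ with $f\s\in L^\infty_c$ are dense in $L^p(\s)$.

A sequence $\{T_k\}_{k\in\Z}$ of sublinear operators is a \emph{regular family} if for some $1<q<\infty$ and $\epsilon>0$ the following hold uniformly in $k$:
\begin{enumerate}
\item[(R1)] $T_kf=T_k(f\chi_{B(x,r+r_k)})$ a.e.\ on every ball $B(x,r)$;
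\item[(R2)] $T_k$ is bounded on $L^\infty$ and on $L^q$;
\item[(R3)] $\|T_kh\|_q\le C(r/r_k)^\epsilon\|h\|_q$ whenever $X$ can be partitioned, up to a null set, into countably many sets of diameter at most $r$ on each of which $h$ has integral zero.
\end{enumerate}
Condition (R3) is a diagonal version of the regularity assumed in \cite{BRS,CDPV}. A \emph{singular family} is a sequence of linear operators such that $\{T_k\}$ and the adjoints $\{T_k^*\}$ are regular with $q=2$, and $T_k1=T_k^*1=0$. (By (R1), $T_k1$ is well defined.) For regular and singular families, respectively, let
\[ \M f=\sup_k|T_kf|,\qquad T^\#f=\sup_{i\le j}\Big|\sum_{k=i}^jT_kf\Big|. \]

\begin{remark}\label{rem:ex}\upshape
Give $\R^d$ the metric $\max_i|x_i-y_i|^{1/a_i}$, $a_i\ge1$, and the associated dilations. Let $T_kf=\nu_k*f$, where $\nu_k$ is the dilate by $r_k$ of a measure $\nu^{(k)}$ on the closed unit ball with
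\begin{equation}\label{eq:DR}
\|\nu^{(k)}\|\le C,\qquad |\widehat{\nu^{(k)}}(\xi)|\le C|\xi|^{-\epsilon}.
\end{equation}
This is the setting of Duoandikoetxea and Rubio de Francia \cite{DR}. The family is regular for every $q$, and singular if each $\nu_k$ has total mass zero. Examples are the Hilbert transform and maximal operator along $(t,t^2,\dots,t^d)$, the lacunary spherical maximal operator, and rough homogeneous singular integrals with $\Omega\in L^s(S^{d-1})$, $s>1$.

The full spherical maximal operator in $\R^d$, $d\geq2$, is also of the form $\M$: take for $T_k$ the supremum over radii in $[r_{k+1},r_k]$, and any $q>d/(d-1)$.

To check (R3), rescale to $k=0$ and let $\phi_s$ be a smooth Euclidean approximate identity. In each case $\|T_0(h-\phi_s*h)\|_q\le Cs^{\epsilon'}\|h\|_q$ for some $\epsilon'>0$. This follows from \eqref{eq:DR} and interpolation, or from the frequency-localized estimates of Stein and Bourgain \cite{St,Bo} (see also \cite{La}). If $h$ is as in (R3) and $r\le s\le1$, then $\|\phi_s*h\|_q\le C(r/s)\|h\|_q$. Now take $s=\sqrt r$.
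\end{remark}

For a Young function $\Phi$, let $\bar\Phi$ be the complementary function and let $\|f\|_{\Phi,B}=\inf\{\lambda>0:\dashint_B\Phi(|f|/\lambda)\,d\mu\le1\}$. When $\Phi(t)=t^p$ we write $\|f\|_{p,B}$. For $a,b\ge0$ put
\[ \Phi_a(t)=t^p\log(e+t)^a,\qquad \Psi_b(t)=t^{p'}\log(e+t)^b. \]
The classical bump constant is
\[ [u,\s]_{a,b}=\sup_B\|u^{1/p}\|_{\Phi_a,B}\|\s^{1/p'}\|_{\Psi_b,B}. \]
Its analogue $[u,\s]^T_{a,b}$ for the family $\{T_k\}$ is the least constant such that
\begin{equation}\label{eq:bump}
\|u^{1/p}T_k(f\s^{1/p'})\|_{\Phi_a,B}\le[u,\s]^T_{a,b}\,\|f\|_{\bar\Psi_b,B}
\end{equation}
for all $k$, all balls $B$ of radius $2r_k$, and all $f$ supported in $B$. If $T_k$ is replaced by the average over $B$, then by duality \eqref{eq:bump} is the classical condition. Let
\[ K(a,b)=[u,\s]_{a,b}+[u,\s]^T_{a,b}. \]
The unbumped condition $K(0,0)<\infty$ is necessary for $\M+M$, and for $T^\#+M$, to be bounded for $(u,\s)$.

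Our first theorem concerns double bumps. Here and below, constants depend only on $X$, $\kappa$, the exponents, and the constants in (R2) and (R3).

\begin{theorem}\label{thm:double}
\begin{enumerate}
\item If $\{T_k\}$ is a regular family, $a>1$ and $b>p'-1$, then
\[ \|\M(f\s)\|_{L^p(u)}\le CK(a,b)\|f\|_{L^p(\s)}. \]
\item If $\{T_k\}$ is a singular family, $a>p$ and $b>p'$, then
\[ \|T^\#(f\s)\|_{L^p(u)}\le CK(a,b)\|f\|_{L^p(\s)}. \]
\end{enumerate}
\end{theorem}

The bumps can be separated, but then the two exponents are coupled.

\begin{theorem}\label{thm:sep}
Let $a,b>0$.
\begin{enumerate}
\item If $\{T_k\}$ is a regular family and $\frac1a+\frac{p'-1}b<1$, then
\[ \|\M(f\s)\|_{L^p(u)}\le C\big(K(a,0)+K(0,b)\big)\|f\|_{L^p(\s)}. \]
\item If $\{T_k\}$ is a singular family, $\frac pa+\frac{p'-1}b<1$ and $\frac{p-1}a+\frac{p'}b<1$, then
\[ \|T^\#(f\s)\|_{L^p(u)}\le C\big(K(a,0)+K(0,b)\big)\|f\|_{L^p(\s)}. \]
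\end{enumerate}
\end{theorem}

For Calder\'on--Zygmund operators, $a>p-1$ and $b>p'-1$ suffice for both kinds of bump \cite{ACM}. When $p=2$ and $a=b$, that threshold is $1$, while ours is $2$ for double bumps and $3$ for separated bumps. The difference is real.

\begin{theorem}\label{thm:sharp}
Let $X=\R$, $\kappa=1/2$ and $a,b>0$.
\begin{enumerate}
\item If the conclusion of part (1) of Theorem~\ref{thm:double} or~\ref{thm:sep} holds for all regular families, then $a,b$ satisfy the corresponding hypothesis with non-strict inequalities.
\item Suppose $a,b$ violate the hypothesis of part (2) of Theorem~\ref{thm:double} (respectively, Theorem~\ref{thm:sep}). Then there are a singular family of convolution operators satisfying \eqref{eq:DR} and a pair of weights with $K(a,b)<\infty$ (respectively, $K(a,0)+K(0,b)<\infty$) for which the partial sums $\sum_{k=i}^jT_k$ are not uniformly bounded.
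\end{enumerate}
\end{theorem}

\begin{remark}\upshape
Some bump is needed even for spheres and one weight. By \cite{DV}, the lacunary spherical maximal operator is bounded on $L^p(|x|^\alpha)$ exactly when $1-d\le\alpha<(d-1)(p-1)$. At the excluded endpoint the weight is in $A_p$, and by duality with the other endpoint the spherical means are uniformly bounded.
\end{remark}

Theorems~\ref{thm:double} and~\ref{thm:sep} follow from one estimate that involves no Young functions. Say that $E$ is \emph{$m$-thin at scale $k$} if $\mu(E\cap B)\le2^{1-m}\mu(B)$ for all balls $B$ of radius $r_k$. For $m\le1$ this is no restriction. Let $\omega(m,n)$ be the least constant such that
\[ \|\chi_FL_k(f\s\chi_E)\|_{L^p(u)}\le\omega(m,n)\|f\|_{L^p(\s)} \]
whenever $k\in\Z$, $L_k\in\{T_k,A_k\}$, $E$ is $m$-thin and $F$ is $n$-thin at scale $k$. Let $\DD=\{1,2,4,8,\dots\}$.

\begin{theorem}\label{thm:main}
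If $\{T_k\}$ is a regular family, then
\begin{equation}\label{eq:mainM}
\|\M(f\s)+M(f\s)\|_{L^p(u)}\le C\sum_{m,n\in\DD}(mn)^{1/p}\omega(m,n)\,\|f\|_{L^p(\s)}.
\end{equation}
If it is a singular family, then
\begin{equation}\label{eq:mainT}
\|T^\#(f\s)\|_{L^p(u)}\le C\sum_{m,n\in\DD}\big(m^{1/p}n+mn^{1/p'}\big)\omega(m,n)\,\|f\|_{L^p(\s)}.
\end{equation}
\end{theorem}

We give two further consequences. The first extends Neugebauer's theorem, and characterizes the admissible pairs up to an arbitrarily small change in the power.

\begin{corollary}\label{cor:power}
Let $\mathcal T=T^\#$ for a singular family, or $\mathcal T=\M$ for a regular family with $q\le p$. If the operators $T_k$ and $A_k$ are uniformly bounded for $(u^s,\s^s)$ for some $s>1$, then $\mathcal T+M$ is bounded for $(u,\s)$. Hence $\mathcal T+M$ is bounded for every pair $(u^s,\s^s)$, $0<s<1$, if and only if $T_k$ and $A_k$ are bounded uniformly in $k$ for every such pair.
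\end{corollary}

The second is an explicit inequality for arbitrary weights, in the spirit of \cite{Pe94}.

\begin{corollary}\label{cor:FS}
Let $T_kf=\nu_k*f$ be a singular family as in Remark~\ref{rem:ex}, let $R_kf=|\nu_k|*f$, and let $a>\max(p+1,2p-1)$. Then for every locally integrable weight $w$,
\[ \int(T^\#f)^pw\,dx\le C\int|f|^pv\,dx,\qquad v=\sup_k\,(R_k^*+A_k)\Big(w\log\Big(e+\frac w{A_kw}\Big)^a\Big). \]
\end{corollary}

The idea of the proof is as follows. At each scale we remove the set where the averages of $f$ on smaller cubes grow at a definite geometric rate. A point can lie in this set at only about $m$ scales while its averages grow by a factor $2^m$, so there we can afford to use the single-scale hypothesis. Off this set, $f$ satisfies a Frostman condition of nearly full dimension, and the weak smoothing in (R3) is enough.

Several ingredients have precedents. Single-scale smoothing is combined with a Calder\'on--Zygmund decomposition in \cite{CCDO,La}. Decompositions by lower-dimensional concentration were used for unweighted endpoint estimates by Seeger, Tao and Wright \cite{STW}. Measuring a bump by its gain on small sets is close to the Lorentz bumps of \cite{NRTV,TV}.

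Section~\ref{sec:dyadic} constructs the thin sets, and Section~\ref{sec:reduction} contains the estimates that do not involve weights. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}, its consequences in Section~\ref{sec:bumps}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

Two questions remain open. We do not decide the boundary cases for $\M$. Also, Theorem~\ref{thm:sharp} concerns the whole class of operators, and we do not know whether smaller logarithms suffice for the parabola or the sphere.

\section{Dyadic cubes and thin sets}\label{sec:dyadic}

We use the cubes of Christ \cite[Theorem 11]{Ch}, with generations repeated or omitted to match the scales $r_k$.

\begin{theorem}\label{thm:cubes}
There are $\gamma>0$ and families $\D_k$, $k\in\Z$, of disjoint open sets, each family covering $X$ up to a null set, such that every $Q\in\D_k$
\begin{enumerate}
\item is contained in a cube of $\D_{k-1}$;
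\item has diameter at most $Cr_k$ and contains a ball of radius $r_k/C$;
\item satisfies $\mu\{x\in Q:\rho(x,X\setminus Q)\le tr_k\}\le Ct^\gamma\mu(Q)$ for all $t>0$.
\end{enumerate}
\end{theorem}

We ignore null sets and regard cubes of different generations as distinct. Let $\E_k$ be the conditional expectation with respect to $\D_k$. The cubes generate the Borel sets up to null sets, so $\E_kf\to f$ a.e.\ and in $L^2$ for $f\in L^\infty_c$.

By monotone convergence, in proving Theorem~\ref{thm:main} we may assume that $T_k=0$ unless $k_1\le k\le k_2$. If $\mu(X)=\infty$, then $\E_kf\to0$ as $k\to-\infty$. If $\mu(X)<\infty$, then $X$ is bounded. In that case we fix $k_0<k_1$ with $\D_{k_0}=\{X\}$ and $r_{k_0}>\operatorname{diam}X$, and use the sets below only for $k\ge k_0$.

For $Q\in\D_k$, let $Q^*$ be the union of the cubes of $\D_k$ within distance $C_*r_k$ of $Q$, where $C_*$ is a large constant. These sets have bounded overlap for each $k$, and $Q^*\subset R^*$ if $Q$ is a descendant of $R$. For $f\in L_c^\infty$ define
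\[ \Lambda_kf(x)=\sup_{r\ge r_k}\dashint_{B(x,r)}|f|\,d\mu,\qquad \lambda_Q(f)=\inf_Q\Lambda_kf,\qquad M_kf=\sup_{i\le k}\E_i|f|, \]
and $M_\infty f=\sup_kM_kf$. By doubling, $\Lambda_kf(x)\approx\Lambda_kf(y)$ when $\rho(x,y)\le Cr_k$, and
\begin{equation}\label{eq:lambda}
\Lambda_kf\approx\lambda_Q(f),\qquad M_kf\le C_0\lambda_Q(f)\qquad\text{on }Q^*.
\end{equation}

Let $\theta>0$ be a small constant, to be fixed in the next section. For $m,n\in\DD$ define
\begin{align*}
V_k(f)&=\{\E_{k+j}|f|>2^{\theta j}M_kf\text{ for some }j\ge1\},\\
W_{k,n}(f)&=\{M_{k+n}f>2M_kf\},\\
P_k(f)&=\{M_{k-1}f\le2^l<M_kf\text{ for some }l\in\Z\},\\
H_{k,m}(f)&=\{M_\infty f>2^mM_kf\}\quad(m\ge2),\qquad H_{k,1}(f)=X,\\
G_{k,m}(f)&=H_{k,m}(f)\setminus H_{k,2m}(f).
\end{align*}
If $X$ is bounded, put $P_{k_0}(f)=X$. The sets $P_k(f)$ are the usual unions of principal cubes. For each $k$ only finitely many $G_{k,m}(f)$ are non-empty, and they partition $X$. The definition of $V_k(f)$ gives the Frostman condition
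\begin{equation}\label{eq:frost}
\E_{k+j}\big(|f|\chi_{X\setminus V_k(f)}\big)\le2^{\theta j}M_kf,\qquad j\ge0.
\end{equation}

We call a set $E$ \emph{$m$-small at scale $k$} if $\mu(E\cap Q)\le C2^{-m/C}\mu(Q)$ for all $Q\in\D_k$, with $C$ a constant as above. By the weak $(1,1)$ inequality for the dyadic maximal operator on $Q$, the sets $H_{k,m}(f)$ and $G_{k,m}(f)$ are $m$-small at scale $k$.

\begin{lemma}\label{lem:count}
For $f\in L_c^\infty$ and $m,n\in\DD$,
\[ \sum_k\chi_{(V_k(f)\cup P_k(f))\cap G_{k,m}(f)}\le Cm,\qquad \sum_k\chi_{W_{k,n}(f)\cap G_{k,m}(f)}\le2mn. \]
\end{lemma}

\begin{proof}
Fix $x$; we may assume that $M_\infty f(x)>0$. Let $y_k=\log_2M_kf(x)$. This sequence is non-decreasing, and $y_\infty-y_k\le2m$ if $x\in G_{k,m}(f)$. The integers $\lceil y_k\rceil$ are distinct for distinct $k$ with $x\in P_k(f)$. So at most $2m+1$ indices have $x\in P_k(f)\cap G_{k,m}(f)$.

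If $x\in V_k(f)$ or $x\in W_{k,n}(f)$, there is $j(k)\ge1$ with $y_{k+j(k)}-y_k>\beta j(k)$, where $\beta=\theta$ or $\beta=1/n$, respectively. Take any finite set of such indices with $x\in G_{k,m}(f)$. By repeatedly choosing the least index not yet covered, we cover it by disjoint intervals $[k,k+j(k))$. The increments of $y$ over these intervals add up to at most $2m$, so their total length is at most $2m/\beta$.
\end{proof}

From now on $c$ denotes a sufficiently large fixed integer.

\begin{lemma}\label{lem:principal}
For $f,g\in L^\infty_c$,
\begin{gather}
\Lambda_kf\le C\sup_{i\le k}A_{i-c}\big(|f|\chi_{P_i(f)}\big),\label{eq:princ}\\
\int_X Mf\,Mg\,d\mu\le C\sum_k\int_{P_k(f)}|f|\Lambda_kg\,d\mu+C\sum_k\int_{P_k(g)}|g|\Lambda_kf\,d\mu.\label{eq:MM}
\end{gather}
\end{lemma}

\begin{proof}
We may assume $f\neq0$. Given $x$, there are $j\le k$ and $Q\in\D_j$ within distance $Cr_j$ of $x$ such that $\Lambda_kf(x)\le C\dashint_Q|f|$. Choose $l$ with $2^l<\dashint_Q|f|\le2^{l+1}$. Let $i\le j$ be the least index for which the ancestor $R\in\D_i$ of $Q$ has $\dashint_R|f|>2^l$. Then $R\subset P_i(f)\cap B(x,r_{i-c})$, and \eqref{eq:princ} follows.

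Thus for each $x$ there is $i$ with $Mf(x)\le CA_{i-c}(|f|\chi_{P_i(f)})(x)\le C\Lambda_if(x)$. There is a similar index $i'$ for $g$, and if $i'\le i$, then $Mg(x)\le C\Lambda_ig(x)$. Hence
\[ Mf\,Mg\le C\sum_iA_{i-c}(|f|\chi_{P_i(f)})\Lambda_ig+C\sum_iA_{i-c}(|g|\chi_{P_i(g)})\Lambda_if. \]
Integrate and apply Fubini's theorem. Since $\Lambda_if$ and $\Lambda_ig$ are essentially constant on balls of radius $r_{i-c}$, we get \eqref{eq:MM}.
\end{proof}

For $Q\in\D_k$ let $o_Q(f)=\inf_{z\in\R}\|f-z\|_{L^2(Q^*)}$; this norm is not normalized. We need a square function estimate that allows for truncation.

\begin{lemma}\label{lem:square}
Let $a_i\in L^2$, with only finitely many non-zero, and let $h_k=\sum_{i\ge k}a_i$. Then for $j\ge0$,
\[ \sum_k\sum_{Q\in\D_k}o_Q(\E_{k+j}h_k)^2\le C(j+1)^2\Big\|\sum_i|a_i|\Big\|_2^2. \]
\end{lemma}

\begin{proof}
The seminorm $\mathcal O_k(f)=(\sum_{Q\in\D_k}o_Q(f)^2)^{1/2}$ is at most $C\|f\|_2$. Suppose that $f$ is constant on the cubes of $\D_i$, $i\le k$. Then $o_Q(f)=0$ unless $Q^*$ meets two of them. In that case each point of $Q^*$ is within $Cr_k$ of the complement of its own cube in $\D_i$. So Theorem~\ref{thm:cubes}(3) gives $\mathcal O_k(f)\le C\kappa^{\gamma(k-i)/2}\|f\|_2$.

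Let $h=\sum_i\E_{i+j}a_i$. By duality and Doob's inequality, $\|h\|_2\le2\|\sum|a_i|\|_2$. Up to an additive constant,
\[ \E_{k+j}h_k=\E_{k+j}h-\sum_{i<k}\E_{i+j}a_i=\sum_{i\le k}d_i,\qquad d_i=(\E_{i+j}-\E_{i+j-1})h-\E_{i+j-1}a_{i-1}. \]
Here $\sum\|d_i\|_2^2\le C\|\sum|a_i|\|_2^2$, and $d_i$ is constant on the cubes of $\D_{i+j}$. Therefore
\[ \mathcal O_k(\E_{k+j}h_k)\le C\sum_{i\le k}\min\big(1,\kappa^{\gamma(k-i-j)/2}\big)\|d_i\|_2, \]
and Young's convolution inequality finishes the proof.
\end{proof}

\section{Reduction to estimates on thin sets}\label{sec:reduction}

A regular family has the following properties for some $\delta>0$. Each $T_k$ is bounded on $L^\infty$; on $Q\in\D_k$ we have $T_kf=T_k(f\chi_{Q^*})$; and
\begin{equation}\label{eq:smooth}
\|T_kh\|_q\le C2^{-\delta j}\|h\|_q\qquad\text{if }j\ge0\text{ and }\E_{k+j}h=0.
\end{equation}
We take $\theta=\delta/8$. The next lemma uses only these three properties and sublinearity.

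\begin{lemma}\label{lem:point}
Let $f\in L_c^\infty$, $k\in\Z$ and $|h|\le|f|\chi_{X\setminus V_k(f)}$. There are sets $\Omega_{k,n}$, $n\in\DD$, which are $n$-small at scale $k$, such that a.e.
\[ |T_kh|\le C\Lambda_kf+\sum_{n\in\DD}\chi_{\Omega_{k,n}}\big|T_k(h\chi_{W_{k,n}(f)})\big|. \]
\end{lemma}

\begin{proof}
Consider the maximal cubes of generation greater than $k$ on which the average of $|f|$ exceeds $2M_kf$. On each of them this average is at most $CM_kf$. The set $W_{k,n}(f)$ is the union of those of generation at most $k+n$. Write $h\chi_{X\setminus W_{k,n}(f)}=g_n+b_n$, where $g_n$ is obtained by averaging over each of the remaining maximal cubes. Then, using \eqref{eq:frost} for the last bound,
\[ |g_n|\le CM_kf,\qquad \E_{k+n}b_n=0,\qquad |\E_{k+j}b_n|\le C2^{\theta j}M_kf. \]
In particular $|T_kg_n|\le C\Lambda_kf$, by \eqref{eq:lambda}.

Fix $Q\in\D_k$ and expand
\[ b_n=\sum_{j=n+1}^J(\E_{k+j}-\E_{k+j-1})b_n+(b_n-\E_{k+J}b_n). \]
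Multiply by $\chi_{Q^*}$, apply \eqref{eq:smooth} to each term, and let $J\to\infty$. This gives
\[ \Big(\dashint_Q|T_kb_n|^q\,d\mu\Big)^{1/q}\le C\sum_{j>n}2^{(\theta-\delta)j}\lambda_Q(f)\le C2^{-\delta n/2}\lambda_Q(f). \]
So $F_n=\{|T_kb_n|>\Lambda_kf\}$ is $n$-small at scale $k$, and off this set
\[ |T_kh|\le C\Lambda_kf+|T_k(h\chi_{W_{k,n}(f)})|. \]
For a.e.\ $x$ there is a least $n\in\DD$ with $x\notin F_n$. Hence we can take $\Omega_{k,1}=X$ and $\Omega_{k,n}=F_{n/2}$ for $n\ge2$.
\end{proof}

For the rest of this section $\{T_k\}$ is a singular family. We first regroup the sum so that each term has cancellation in both arguments at once.

Let $\{x_\alpha\}$ be a maximal $r_k$-separated set. Let $\{\eta_\alpha\}$ be a partition of unity with $\eta_\alpha$ supported in $B(x_\alpha,2r_k)$, $\eta_\alpha\ge1/C$ on $B(x_\alpha,r_k)$, and $\Lip(\eta_\alpha)\le C/r_k$. Let $S_k$ be the operator with kernel
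\[ s_k(x,y)=\sum_\alpha\frac{\eta_\alpha(x)\eta_\alpha(y)}{\int\eta_\alpha\,d\mu}. \]
This kernel is symmetric and vanishes for $\rho(x,y)>4r_k$. Moreover $S_k1=1$ and
\[ \|s_k(x,\cdot)\|_\infty+r_k\Lip(s_k(x,\cdot))\le C/\mu(B(x,r_k)). \]
Put $D_k=S_k-S_{k-1}$, $N_k=\sum_{i>k}S_kT_i$, and
\begin{equation}\label{eq:U}
U_k=T_k+N_k-N_{k-1}=(I-S_k)T_k+\sum_{i\ge k}D_kT_i.
\end{equation}
Note that $U_k1=U_k^*1=0$.

\begin{lemma}\label{lem:U}
After decreasing $\delta$, the following hold for $f,g\in L_c^\infty$.
\begin{enumerate}
\item $|(U_k-T_k)f|\le CA_{k-c}|f|$, and $T^\#f\le CMf+2\max_{k_1\le j\le k_2}|\sum_{k=k_1}^jU_kf|$.
\item Lemma~\ref{lem:point} applies to $U_k$ and to $U_k^*$, with $q=2$ in \eqref{eq:smooth}.
\item With $O_Q(f)=\sum_{j\ge0}2^{-\delta j/2}o_Q(\E_{k+j}f)$,
\[ |\langle U_kf,g\rangle|\le C\sum_{Q\in\D_k}O_Q(f)O_Q(g). \]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $T_i^*1=0$, conditions (R1) and (R2) give
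\begin{equation}\label{eq:lip}
\|T_i^*h\|_\infty\le Cr_i\Lip(h).
\end{equation}
So for $i\ge k$ the kernel of $S_kT_i$ is bounded by $C\kappa^{i-k}/\mu(B(x,r_k))$ and is supported where $\rho(x,y)\le Cr_k$. Summing in $i$ bounds the kernel of $N_k$. Part (1) follows, because the terms $N_k-N_{k-1}$ telescope. It also follows that $U_k$ and $U_k^*$ are local and bounded on $L^\infty$.

Now suppose $\E_{k+j}h=0$. The Lipschitz bound for $s_k$ gives $\|S_kh\|_2+\|D_kh\|_2\le C\kappa^j\|h\|_2$. With (R3) and the kernel bound, we get for $l\ge0$
\[ \|D_kT_{k+l}h\|_2\le C\min(\kappa^l,\kappa^{\epsilon(j-l)})\|h\|_2,\qquad \|T_{k+l}^*D_kh\|_2\le C\min(\kappa^l,\kappa^j)\|h\|_2. \]
The sums over $l$ decay geometrically in $j$. So do the norms of $(I-S_k)T_kh$ and $T_k^*(I-S_k)h$. This proves (2).

For (3), write $\langle U_kf,g\rangle=\sum_\alpha\langle f,h_\alpha\rangle$, where
\[ h_\alpha=T_k^*\big(\eta_\alpha(g-S_kg)\big)+\sum_{i\ge k}T_i^*(\eta_\alpha D_kg). \]
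Let $Q\in\D_k$ meet the support of $\eta_\alpha$. Then $h_\alpha$ is supported in $Q^*$, and it has integral zero because $T_i1=0$. Since $I-S_k$ and $D_k$ annihilate constants,
\[ \|\eta_\alpha(g-S_kg)\|_2\le Co_Q(g),\qquad \Lip(\eta_\alpha D_kg)\le Cr_k^{-1}\mu(Q)^{-1/2}o_Q(g). \]
By \eqref{eq:lip}, $\|h_\alpha\|_2\le Co_Q(g)$. Therefore
\begin{equation}\label{eq:osc}
|\langle U_kf,g\rangle|\le C\sum_{Q\in\D_k}o_Q(f)o_Q(g).
\end{equation}

Expand $f=\sum_{j\ge0}f^j$, where $f^0=\E_kf$ and $f^j=(\E_{k+j}-\E_{k+j-1})f$, and expand $g$ in the same way. For $j\ge1$ we have $o_Q(f^j)\le\|f^j\|_{L^2(Q^*)}\le o_Q(\E_{k+j}f)$. We claim that
\[ |\langle U_kf^j,g^{j'}\rangle|\le C2^{-\delta\max(j,j')}\sum_{Q\in\D_k}o_Q(\E_{k+j}f)\,o_Q(\E_{k+j'}g). \]
For $j=j'=0$ this is \eqref{eq:osc}. If $j\ge\max(j',1)$, it holds because $U_k(f^j\chi_Q)$ is supported in $Q^*$, has integral zero, and has $L^2$ norm at most $C2^{-\delta j}\|f^j\|_{L^2(Q)}$. In the remaining case use $U_k^*$. Summing over $j$ and $j'$ gives (3).
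\end{proof}

For singular families we define $\theta=\delta/8$ with this smaller $\delta$. We can now show that, away from the sets $V_k$, the operator is controlled by a form that involves only averages over balls:
\[ \mathcal B(f,g)=\int_X Mf\,Mg\,d\mu+\sum_k\int_{V_k(f)}|f|\Lambda_kg\,d\mu+\sum_k\int_{V_k(g)}|g|\Lambda_kf\,d\mu. \]

\begin{theorem}\label{thm:good}
Let $f,g\in L_c^\infty$, let $\tau:X\to\{k_1,\dots,k_2\}$ be measurable, and put $f_k=f\chi_{X\setminus V_k(f)}$ and $g_k=g\chi_{\{\tau\ge k\}\setminus V_k(g)}$. Then
\[ \sum_{k=k_1}^{k_2}|\langle U_kf_k,g_k\rangle|\le C\mathcal B(f,g). \]
\end{theorem}

\begin{proof}
We may assume that $f,g\ne0$, so that $\lambda_Q(f),\lambda_Q(g)>0$. Apply Lemma~\ref{lem:U}(3) and
\[ 2O_Q(f_k)O_Q(g_k)\le\frac{\lambda_Q(g)}{\lambda_Q(f)}O_Q(f_k)^2+\frac{\lambda_Q(f)}{\lambda_Q(g)}O_Q(g_k)^2. \]
The first term has the same form as the second with $\tau\equiv k_2$, so we treat only the second. By the Cauchy--Schwarz inequality, and since $2\theta<\delta/2$, it suffices to prove that for each $j\ge0$,
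\begin{equation}\label{eq:goal}
\sum_{k=k_1}^{k_2}\sum_{Q\in\D_k}\frac{\lambda_Q(f)}{\lambda_Q(g)}\,o_Q(\E_{k+j}g_k)^2\le C(j+1)^22^{2\theta j}\mathcal B(f,g).
\end{equation}

For $l,l'\in\Z$, let $\mathcal C_{l,l'}$ be the set of cubes in this sum with $2^{l-1}<\lambda_Q(g)\le2^l$ and $2^{l'-1}<\lambda_Q(f)\le2^{l'}$. Fix a maximal cube $R$ of $\mathcal C_{l,l'}$ and let $t=C_02^{l+\theta j}$. By \eqref{eq:lambda} we can form the Calder\'on--Zygmund cubes of $|g|$ at height $t$ inside $R^*$. Let $a_i$ be obtained from $g\chi_{\{\tau=i\}\cap R^*}$ by averaging over each of these cubes, and let $h_k=\sum_{i\ge k}a_i$. Then $\sum_i|a_i|\le Ct\chi_{R^*}$.

Let $Q\in\mathcal C_{l,l'}\cap\D_k$ be $R$ or a descendant of $R$. We claim that
\begin{equation}\label{eq:L1}
\int_{Q^*}|\E_{k+j}(g_k-h_k)|\,d\mu\le\int_{Q^*\cap V_k(g)}|g|\,d\mu.
\end{equation}
On $Q^*$ we have $2^{\theta j}M_kg\le t$. So every Calder\'on--Zygmund cube $P$ meeting $Q^*$ has generation greater than $k$, and if its generation is at most $k+j$, then $P\subset V_k(g)$. On such a cube $g_k=0$, while $h_k$ is a constant of size at most $\dashint_P|g|$. The rest of $Q^*$ is a union of cubes $P'\in\D_{k+j}$ on which $h_k$ and $g\chi_{\{\tau\ge k\}}$ have the same integral. Hence $|\int_{P'}(g_k-h_k)|\le\int_{P'\cap V_k(g)}|g|$. This proves \eqref{eq:L1}.

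By \eqref{eq:frost}, the integrand on the left of \eqref{eq:L1} is at most $Ct$. Therefore
\[ o_Q(\E_{k+j}g_k)^2\le2o_Q(\E_{k+j}h_k)^2+C2^{\theta j}\lambda_Q(g)\int_{Q^*\cap V_k(g)}|g|\,d\mu. \]
By \eqref{eq:lambda}, the last terms contribute at most $C2^{\theta j}\sum_k\int_{V_k(g)}|g|\Lambda_kf\,d\mu$ to \eqref{eq:goal}. By Lemma~\ref{lem:square}, the first terms, summed over these cubes $Q$, are at most $C(j+1)^2t^2\mu(R)$. The maximal cubes $R$ of $\mathcal C_{l,l'}$ are disjoint and lie in $\{Mg>2^{l-1},\,Mf>2^{l'-1}\}$. So the first terms contribute at most
\[ C(j+1)^22^{2\theta j}\sum_{l,l'}2^{l+l'}\mu\{Mg>2^{l-1},\,Mf>2^{l'-1}\}\le C(j+1)^22^{2\theta j}\int_XMf\,Mg\,d\mu.\qedhere \]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

A set that is $m$-small at scale $k$ is $(m/C-C)$-thin at every scale $i\le k$. Let $\omega_*(m,n)=\omega(m/C-C,n/C-C)$. The function $\omega$ is non-increasing in each variable, and is constant in a variable where that variable is at most $1$. So replacing $\omega$ by $\omega_*$ changes the sums in Theorem~\ref{thm:main} by at most a constant factor.

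Let $\|f\|_{L^p(\s)}=\|g\|_{L^{p'}(u)}=1$, with $\varphi=f\s$ and $\psi=gu$ in $L^\infty_c$. The weights enter only through the following observation. Let $L_k$ be $T_k$, $A_{k-c}$ or, for a singular family, $U_k$. Suppose that $E_k$ is $m$-small and $F_k$ is $n$-small at scale $k$, and that $\sum_k\chi_{E_k}\le N$. By the definition of $\omega$ and Lemma~\ref{lem:U}(1),
\begin{equation}\label{eq:basic}
\Big\|\Big(\sum_k\chi_{F_k}|L_k(\varphi\chi_{E_k})|^p\Big)^{1/p}\Big\|_{L^p(u)}\le CN^{1/p}\omega_*(m,n).
\end{equation}
If also $\sum_k\chi_{F_k}\le N'$, then H\"older's inequality gives
\begin{equation}\label{eq:basic2}
\sum_k\int_{F_k}|L_k(\varphi\chi_{E_k})||\psi|\,d\mu\le CN^{1/p}(N')^{1/p'}\omega_*(m,n).
\end{equation}

\begin{proof}[Proof of \eqref{eq:mainM}]
All sets here are formed from $\varphi$. By Lemma~\ref{lem:point} and \eqref{eq:princ},
\begin{multline*}
\M\varphi+M\varphi\le C\sum_{m}\sup_kA_{k-c}(|\varphi|\chi_{P_k\cap G_{k,m}})+\sum_m\sup_k|T_k(\varphi\chi_{V_k\cap G_{k,m}})|\\
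+\sum_{m,n}\sup_k\chi_{\Omega_{k,n}}\big|T_k(\varphi\chi_{(W_{k,n}\cap G_{k,m})\setminus V_k})\big|.
\end{multline*}
By Lemma~\ref{lem:count} and \eqref{eq:basic}, the terms of the first two sums have $L^p(u)$ norm at most $Cm^{1/p}\omega_*(m,1)$. Those of the third have norm at most $C(mn)^{1/p}\omega_*(m,n)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:mainT}]
Let
\[ \Sigma_1=\sum_{m,n\in\DD}m^{1/p}n\,\omega_*(m,n),\qquad \Sigma_2=\sum_{m,n\in\DD}mn^{1/p'}\omega_*(m,n). \]
Passing to adjoints exchanges $(\varphi,\s,p,m)$ with $(\psi,u,p',n)$, and hence $\Sigma_1$ with $\Sigma_2$. Here we use that $A_k$ and $A_k^*$ have comparable kernels.

We first show that $\mathcal B(\varphi,\psi)\le C(\Sigma_1+\Sigma_2)$. By \eqref{eq:MM} and symmetry, it suffices to bound $\sum_k\int_{V_k(\psi)\cup P_k(\psi)}|\psi|\Lambda_k\varphi\,d\mu$ by $C\Sigma_1$. For $i\le k$ we have $G_{k,n}(\psi)\subset H_{i,n}(\psi)$. So by \eqref{eq:princ} and Lemma~\ref{lem:count},
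\[ \sum_k\chi_{(V_k(\psi)\cup P_k(\psi))\cap G_{k,n}(\psi)}\Lambda_k\varphi\le Cn\sum_m\sup_i\chi_{H_{i,n}(\psi)}A_{i-c}\big(|\varphi|\chi_{P_i(\varphi)\cap G_{i,m}(\varphi)}\big). \]
By \eqref{eq:basic}, the right side has $L^p(u)$ norm at most $Cn\sum_mm^{1/p}\omega_*(m,n)$. Summing over $n$ gives the bound.

Next choose $\tau(x)$ at which the maximum in Lemma~\ref{lem:U}(1) is attained for $\varphi$. Change the sign of $g$ pointwise so that $\psi\sum_{k=k_1}^\tau U_k\varphi\ge0$. Define $\varphi_k$ and $\psi_k$ as in Theorem~\ref{thm:good}. Since $|\psi|\le CM\psi$ a.e., that theorem gives
\begin{align*}
\int_X T^\#\varphi\,|\psi|\,d\mu&\le C\mathcal B(\varphi,\psi)+2\sum_{k=k_1}^{k_2}\langle U_k\varphi,\psi\chi_{\{\tau\ge k\}}\rangle\\
&\le C\mathcal B(\varphi,\psi)+2(I_1+I_2+I_3),
\end{align*}
where
\begin{gather*}
I_1=\sum_k\int_{V_k(\psi)}|U_k\varphi_k||\psi|\,d\mu,\qquad I_2=\sum_k\int_{V_k(\varphi)}|U_k^*\psi_k||\varphi|\,d\mu,\\
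I_3=\sum_k\int_{V_k(\psi)}|U_k(\varphi\chi_{V_k(\varphi)})||\psi|\,d\mu.
\end{gather*}

For $I_3$, apply \eqref{eq:basic2} with $E_k=V_k(\varphi)\cap G_{k,m}(\varphi)$ and $F_k=V_k(\psi)\cap G_{k,n}(\psi)$. This gives
\[ I_3\le C\sum_{m,n}m^{1/p}n^{1/p'}\omega_*(m,n)\le C\Sigma_1. \]

For $I_1$, apply Lemma~\ref{lem:point} to $U_k\varphi_k$. The terms $\Lambda_k\varphi$ contribute at most $C\mathcal B(\varphi,\psi)$. For the others use \eqref{eq:basic2} with
\[ E_k=\big(W_{k,n}(\varphi)\cap G_{k,m}(\varphi)\big)\setminus V_k(\varphi),\qquad F_k=\Omega_{k,n}\cap V_k(\psi)\cap G_{k,n'}(\psi). \]
By Lemma~\ref{lem:count} the overlaps are at most $2mn$ and $Cn'$, and $F_k$ is $\max(n,n')$-small. So these terms contribute at most
\[ C\sum_{m,n,n'\in\DD}(mn)^{1/p}(n')^{1/p'}\omega_*\big(m,\max(n,n')\big)\le C\Sigma_1. \]
The same argument, applied to $U_k^*\psi_k$, gives $I_2\le C\mathcal B(\varphi,\psi)+C\Sigma_2$. Taking the supremum over $g$ proves \eqref{eq:mainT}.
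\end{proof}

\section{Proof of Theorems~\ref{thm:double} and~\ref{thm:sep} and the corollaries}\label{sec:bumps}

\begin{lemma}\label{lem:orlicz}
For $a,b\ge0$ and $m,n\ge1$, we have $\omega(m,n)\le CK(a,b)\,m^{-b/p'}n^{-a/p}$.
\end{lemma}

\begin{proof}
Let $E$ be $m$-thin and $F$ be $n$-thin at scale $k$, and let $B=B(x,2r_k)$. Then $\mu(F\cap B)\le C2^{-n}\mu(B)$. If $\|h\|_{\Phi_a,B}=1$, splitting at $|h|^p=2^{n/2}$ gives $\dashint_B|h|^p\chi_F\le C2^{-n/2}+Cn^{-a}$. Hence
\[ \|h\chi_F\|_{p,B}\le Cn^{-a/p}\|h\|_{\Phi_a,B},\qquad \|h\chi_E\|_{\bar\Psi_b,B}\le Cm^{-b/p'}\|h\|_{p,B}. \]
The second inequality is dual to the analogue of the first for $\Psi_b$. With \eqref{eq:bump} we get
\[ \|\chi_Fu^{1/p}T_k(f\s\chi_{E\cap B})\|_{p,B}\le C[u,\s]^T_{a,b}\,m^{-b/p'}n^{-a/p}\|f\s^{1/p}\|_{p,B}. \]
By the generalized H\"older inequality, the same holds for $A_k$ with the constant $[u,\s]_{a,b}$. Now use (R1) and sum over $x$ in a maximal $r_k$-separated set.
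\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:double} and~\ref{thm:sep}]
Under the hypotheses of Theorem~\ref{thm:double}, Lemma~\ref{lem:orlicz} bounds the sums in Theorem~\ref{thm:main} by convergent geometric series.

For separated bumps, apply the lemma with $(a,0)$ and with $(0,b)$. For every $0\le t\le1$ this gives
\[ \omega(m,n)\le C\big(K(a,0)+K(0,b)\big)m^{-tb/p'}n^{-(1-t)a/p}. \]
So for $\alpha,\beta>0$, the sum $\sum m^\alpha n^\beta\omega(m,n)$ is controlled when $\alpha p'/b+\beta p/a<1$. The choices $(\alpha,\beta)=(1/p,1/p)$, $(1/p,1)$ and $(1,1/p')$ give the three conditions in Theorem~\ref{thm:sep}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
We first show that there is $\eta>0$ such that, if $E$ is $m$-thin and $F$ is $n$-thin at scale $k$, $m,n\geq1$, then
\begin{equation}\label{eq:unw}
\|\chi_FL_k(h\chi_E)\|_p\le C2^{-\eta\max(m,n)}\|h\|_p,\qquad L_k\in\{T_k,A_k\}.
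\end{equation}
For $A_k$ this is H\"older's inequality. For $T_k$, interpolate \eqref{eq:smooth} with the $L^\infty$ bound, or with the $L^1$ bound if the family is singular and $p<2$. This shows that $T_k(I-\E_{k+j})$ has norm at most $C2^{-\delta'j}$ on $L^p$, for some $\delta'>0$. By doubling, on $Q\in\D_k$ we have $|T_k\E_{k+j}(h\chi_E)|\le C^{j+1}\dashint_{Q^*}|h|\chi_E$. Hence
\[ \|\chi_FT_k(h\chi_E)\|_p\le\big(C2^{-\delta'j}+C^{j+1}2^{-m/p'-n/p}\big)\|h\|_p. \]
Taking for $j$ the integer part of a small multiple of $\max(m,n)$ gives \eqref{eq:unw}.

Restrict to the sets where the weights are positive. By hypothesis, the operator in \eqref{eq:unw} maps $L^p(\s^{s(1-p)})$ to $L^p(u^s)$ with bounded norm. We now interpolate with change of measure by the real method \cite[Theorem 5.4.1]{BL}, which applies to sublinear operators. The result is $\omega(m,n)\le C'2^{-\eta(1-1/s)\max(m,n)}$, and Theorem~\ref{thm:main} applies. The last assertion follows because $\mathcal T+M$ dominates each $T_k$ and $A_k$.
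\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:FS}]
Take $u=w$ and $\s=v^{1-p'}$; note that $Mw\le Cv$. Let $E,F,L_k$ be as in \eqref{eq:unw}, and put $N=\max(m,n)$ and $F'=\{w>2^{\eta N}A_kw\}$.

On $F'$ we have $w\le CN^{-a}w\log(e+w/A_kw)^a$. Since $|L_kh|^p\le C(R_k+A_k)|h|^p$,
\[ \int_{F'}|L_k(h\chi_E)|^pw\,dx\le CN^{-a}\int|h|^pv\,dx. \]
For $Q\in\D_k$ we have $w\le C2^{\eta N}\inf_{Q^*}Mw$ on $Q\setminus F'$. Applying \eqref{eq:unw} to $h\chi_{Q^*}$ and summing over $Q$, we bound the integral over $F\setminus F'$ by $C2^{-\eta(p-1)N}\int|h|^pv\,dx$.

Thus $\omega(m,n)\le CN^{-a/p}$. The sum in \eqref{eq:mainT} converges because $a/p>1+\max(1/p,1/p')$.
\end{proof}

\section{Sharpness of the separated and double bump conditions}\label{sec:sharp}

We now prove Theorem~\ref{thm:sharp}. We first build kernels at $n$ consecutive scales that have Fourier decay and yet reinforce one another. We then repeat this at many levels. For a $1$-periodic set, $|\cdot|$ denotes its measure in one period.

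\subsection*{The building block}
Let $n\ge1$, let $D\ge4$ be a power of two, and put $N=2^nD^8$ and $\zeta=1/(16DN)$. With $\{\cdot\}$ the fractional part, define
\[ S=\big\{x\in[1,2):\{Nx^2\}<1/D\big\}+\Z,\qquad d\nu_i=2^{-i}D\chi_{S\cap[0,2^i]}\,dy,\quad1\le i\le n. \]
A change of variables shows that $\nu_i$ has mass $D|S|\le3/2$.

The periodic function $D\chi_{[0,1/D)}(\{\cdot\})-1$ has mean zero, and its $l$-th Fourier coefficient is at most $D/|l|$. Also, $S\cap[1,2)$ consists of $3N$ intervals. So van der Corput's lemma and direct integration bound the Fourier transform of $(D\chi_S-1)\chi_{[1,2)}$ by
\[ CD\min(N^{-1/2},N/|\xi|)\le CDN^{-5/16}|\xi|^{-1/8}\le C(2^n|\xi|)^{-1/8}. \]
Hence $|\widehat{\nu_i}(\xi)|\le C(2^i|\xi|)^{-1/8}$ with an absolute constant. All the operators below therefore satisfy \eqref{eq:DR} uniformly.

Let $Z=[0,\zeta)+\Z$. Let $Y$ be a $1$-periodic set with $|Y|\approx1/D$ whose part in $[1,2)$ is a finite union of dyadic intervals contained in
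\[ \big\{x\in[5/4,7/4]:1/(3D)<\{Nx^2\}<2/(3D)\big\}. \]
For such $x$ and $|s|\le1/8$, we have $2N|s|\le|N(x-s)^2-Nx^2|\le4N|s|$. Hence
\begin{equation}\label{eq:shift}
Y-s\subset S\ \text{ if }|s|\le\zeta,\qquad (Y-s)\cap S=\emptyset\ \text{ if }\frac1{DN}\le|s|\le\frac1{8N}.
\end{equation}

\subsection*{The weights}
For $t=1,\dots,m$, suppose we are given an integer $n_t\geq1$, a number $c_t>0$, and $1$-periodic sets $Y_t,Z_t$. We assume that these sets are at distance at least $1/8$ from each other, and that each is, in one period, a finite union of dyadic intervals of total measure at most $1/2$.

Let $\ell_{m+1}=1$. Choose powers of two $\ell_m,\dots,\ell_1$ in turn, so small that $2^{n_t+2}\ell_t<\ell_{t+1}/8$ and
\[ X_t=[0,1)\cap\bigcap_{s>t}\ell_sY_s \]
is a union of dyadic intervals of length $2^{n_t+2}\ell_t$. Let $X_t'$ be the union of the middle halves of these intervals. For $0\le t\le m$ put $\Gamma_t=|X_t|=\prod_{s>t}|Y_s|$, and define
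\[ \s=\Gamma_0^{-1}\chi_{X_0},\qquad u=\sum_{t=1}^mu_t,\qquad u_t=c_t\Gamma_t^{p-1}|Z_t|^{-1}\chi_{\ell_tZ_t\cap[0,1)}. \]
Then $\|1\|_{L^p(\s)}=1$ and $u_t(X_t')=c_t\Gamma_t^p/2$. Moreover, $\s$ is $\Gamma_t^{-1}\chi_{X_t}$ times a function with period $\ell_t$ and mean $1$.

In each example the numbers $c_t$ will satisfy
\begin{equation}\label{eq:geom}
\sum_{s\le t}c_s\Gamma_s^{p-1}\le Cc_t\Gamma_t^{p-1}.
\end{equation}
Let $\alpha_t=\max_{s\le t}\log(e/|Z_s|)$ and $\beta_t=\sum_{s\le t}\log(e/|Y_s|)$. We claim that for all $a,b\ge0$,
\begin{equation}\label{eq:exbump}
[u,\s]_{a,b}^p\le C\max_t\,c_t\,\alpha_t^a\,\beta_t^{b(p-1)}.
\end{equation}
Let the interval $I$ meet the supports of both weights, and let $t$ be the largest index for which $I$ meets the support of $u_t$. Then $|I|\ge\ell_t/8$. By periodicity and \eqref{eq:geom}, the functions $u/(c_t\Gamma_t^{p-1})$ and $\Gamma_t\s$ have bounded averages on $I$. They are bounded there by $Ce^{\alpha_t}$ and $e^{\beta_t}$. Therefore
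\[ \|u^{1/p}\|_{\Phi_a,I}^p\le Cc_t\Gamma_t^{p-1}\alpha_t^a,\qquad \|\s^{1/p'}\|_{\Psi_b,I}^{p'}\le C\Gamma_t^{-1}\beta_t^b, \]
which proves \eqref{eq:exbump}.

Finally, using the building block with $n=n_t$, define
\[ R_{t,i}f(x)=\int f(x+\ell_ty)\,d\nu_i(y),\qquad1\le i\le n_t. \]
This operator has scale $2^i\ell_t$, and these scales are distinct powers of two. At all other scales our families will be zero.

\subsection*{Singular families}
Take $D=4$ and
\[ T_{t,i}f(x)=R_{t,i}f(x)-D|S|\dashint_{[x,x+2^i\ell_t]}f. \]
With any choice of signs, the operators $\pm T_{t,i}$ form a singular family, and so do their adjoints. The kernel at scale $r_k$ is bounded by $C/r_k$, so $K(a,b)\le C[u,\s]_{a,b}$.

First take $(Y_t,Z_t)=(Y,Z)$, from the block with $n=n_t$. If $x\in X_t'\cap\ell_tZ_t$ and $\s(x+\ell_ty)\ne0$, then $y\in S$ by \eqref{eq:shift}. So $R_{t,i}\s(x)=D/\Gamma_t$, and $T_{t,i}\s(x)\ge1/\Gamma_t$ for every $i$. Average over signs $\varepsilon_t=\pm1$ and use Jensen's inequality. For some choice of signs we get
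\begin{equation}\label{eq:lower}
\int\Big|\sum_{t,i}\varepsilon_tT_{t,i}\s\Big|^pu\,dx\ge\sum_t\int\Big|\sum_iT_{t,i}\s\Big|^pu_t\,dx\ge\frac12\sum_{t=1}^mc_tn_t^p.
\end{equation}
Choose $c_t=t^{-b(p-1)}$ and $n_t=\lceil t^{b(p-1)/a}\rceil$. Then \eqref{eq:geom} holds, since $\Gamma_s\le2^{s-t}\Gamma_t$ for $s\le t$. We have $\alpha_t\approx n_t$ and $\beta_t\approx t$, so \eqref{eq:exbump} gives $K(a,0)+K(0,b)\le C$, uniformly in $m$. On the other hand $c_tn_t^p\ge t^{b(p-1)(p/a-1)}$. So \eqref{eq:lower} is unbounded in $m$ when
\[ \frac pa+\frac{p'-1}b\ge1. \]

Next take $(Y_t,Z_t)=(Z,Y)$ and use the adjoints $T_{t,i}^*$. If $x\in\ell_tY$ and $\s(x-\ell_ty)\ne0$, then again $y\in S$. So \eqref{eq:lower} holds for $T_{t,i}^*$. Choose $n_t=2^t$ and $c_t=2^{-tp}$. Then \eqref{eq:geom} holds, since $\Gamma_s\le2^{-2^t}\Gamma_t$ for $s<t$. Now $\alpha_t\approx1$ and $\beta_t\approx2^t$. Hence $K(a,b)\le C$ for each $a$ whenever $b\le p'$, while the right side of \eqref{eq:lower} equals $m/2$.

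The remaining cases are $\frac{p-1}a+\frac{p'}b\ge1$ for separated bumps and $a\le p$ for double bumps. They follow from these two examples by duality.

To obtain one family and one pair of weights, use disjoint ranges of scales for different $m$, and add translates of the corresponding weights. Each pair is bounded and compactly supported. We can therefore place them so far apart that both Orlicz norms are at most $1$ on any interval that meets two of the translated copies of $[0,1]$. The bump constants stay finite, and testing on the $m$-th pair shows that the partial sums are unbounded. This proves part (2).

\subsection*{Regular families}
Take $n_t=n$ and $c_t=1$, so that \eqref{eq:geom} holds. Let $D$ be the least power of two exceeding $24n+n^{p'-1}$, and let $s_i=2i/(DN)$. Put
\[ Y_t=Y,\qquad Z_t=\bigcup_{i=1}^n(Z+s_i),\qquad T_{t,i}f(x)=R_{t,i}f(x-\ell_ts_i). \]
As before, $T_{t,i}\s=D/\Gamma_t$ on $X_t'\cap\ell_t(Z+s_i)$. Hence
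\begin{equation}\label{eq:lowerM}
\|\M\s\|_{L^p(u)}^p\ge D^pm/2.
\end{equation}
Here $\alpha_t\le Cn$ and $\beta_t\le Cm\log(2n)$.

To estimate $[u,\s]^T_{a,b}$, let $I$ be an interval of length $2^{i+2}\ell_t$ that meets the support of $\s$, and let $f$ be supported in $I$. Then $u_s=0$ on $I$ for $s>t$, and
\[ |T_{t,i}(f\s^{1/p'})|\le CD\|\s^{1/p'}\|_{\Psi_b,I}\|f\|_{\bar\Psi_b,I}. \]
By the second part of \eqref{eq:shift}, the left side vanishes on $\ell_t(Z+s_{i'})$ for $i'\ne i$. So in \eqref{eq:bump} we may replace $u$ by $u_t\chi_{\ell_t(Z+s_i)}+\sum_{s<t}u_s$. This function is bounded by $C\Gamma_t^{p-1}e^{Cn}$, and its average on $I$ is at most
\[ C\Gamma_t^{p-1}(n^{-1}+D^{1-p})\le C\Gamma_t^{p-1}/n. \]
Arguing as for \eqref{eq:exbump}, and using $D^p\ge n$ for the classical constant, we find that for all $a,b\ge0$,
\[ K(a,b)^p\le CD^pn^{a-1}\big(m\log(2n)\big)^{b(p-1)}. \]

Compare this with \eqref{eq:lowerM}. The double bump estimate for $\M$ would give
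\[ mn\le Cn^a\big(m\log(2n)\big)^{b(p-1)}\qquad\text{for all }m,n, \]
which forces $a\ge1$ and $b\ge p'-1$. The separated estimate would give
\[ mn\le Cn^a+C\big(m\log(2n)\big)^{b(p-1)}. \]
Taking $m\approx n^{a(p'-1)/b}$ and letting $n\to\infty$ forces $\frac1a+\frac{p'-1}b\le1$. This proves part (1), and with it Theorem~\ref{thm:sharp}.\qed

\begin{thebibliography}{99}

\bibitem{ACM} T. C. Anderson, D. Cruz-Uribe and K. Moen, \emph{Logarithmic bump conditions for Calder\'on--Zygmund operators on spaces of homogeneous type}, Publ. Mat. 59 (2015), 17--43.

\bibitem{BRS} D. Beltran, J. Roos and A. Seeger, \emph{Multi-scale sparse domination}, arXiv:2009.00227.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces: An Introduction}, Springer, 1976.

\bibitem{Bo} J. Bourgain, \emph{Averages in the plane over convex curves and maximal operators}, J. Analyse Math. 47 (1986), 69--85.

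\bibitem{Ch} M. Christ, \emph{A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral}, Colloq. Math. 60/61 (1990), 601--628.

\bibitem{CO} L. Cladek and Y. Ou, \emph{Sparse domination of Hilbert transforms along curves}, Math. Res. Lett. 25 (2018), 415--436.

\bibitem{CCDO} J. M. Conde-Alonso, A. Culiuc, F. Di Plinio and Y. Ou, \emph{A sparse domination principle for rough singular integrals}, Anal. PDE 10 (2017), 1255--1284.

\bibitem{CDPV} J. M. Conde-Alonso, F. Di Plinio, I. Parissis and M. N. Vempati, \emph{A metric approach to sparse domination}, arXiv:2009.00336.

\bibitem{CRV} D. Cruz-Uribe, A. Reznikov and A. Volberg, \emph{Logarithmic bump conditions and the two-weight boundedness of Calder\'on--Zygmund operators}, Adv. Math. 255 (2014), 706--729.

\bibitem{DR} J. Duoandikoetxea and J. L. Rubio de Francia, \emph{Maximal and singular integral operators via Fourier transform estimates}, Invent. Math. 84 (1986), 541--561.

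\bibitem{DV} J. Duoandikoetxea and L. Vega, \emph{Spherical means and weighted inequalities}, J. London Math. Soc. 53 (1996), 343--353.

\bibitem{FRS} M. Fraccaroli, J. Roos and A. Seeger, \emph{Power weight inequalities for spherical maximal functions}, arXiv:2602.17613.

\bibitem{Hu} B. Hu, \emph{Sparse domination of singular Radon transform}, arXiv:1906.00329.

\bibitem{La} M. T. Lacey, \emph{Sparse bounds for spherical maximal functions}, J. Anal. Math. 139 (2019), 613--635.

\bibitem{Le} A. K. Lerner, \emph{On an estimate of Calder\'on--Zygmund operators by dyadic positive operators}, J. Anal. Math. 121 (2013), 141--161.

\bibitem{MS} R. A. Mac\'ias and C. Segovia, \emph{Lipschitz functions on spaces of homogeneous type}, Adv. Math. 33 (1979), 257--270.

\bibitem{NRTV} F. Nazarov, A. Reznikov, S. Treil and A. Volberg, \emph{A Bellman function proof of the $L^2$ bump conjecture}, J. Anal. Math. 121 (2013), 255--277.

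\bibitem{Ne} C. J. Neugebauer, \emph{Inserting $A_p$-weights}, Proc. Amer. Math. Soc. 87 (1983), 644--648.

\bibitem{Ob} R. Oberlin, \emph{Sparse bounds for a prototypical singular Radon transform}, arXiv:1704.04297.

\bibitem{Pe94} C. P\'erez, \emph{Weighted norm inequalities for singular integral operators}, J. London Math. Soc. 49 (1994), 296--308.

\bibitem{Pe95} C. P\'erez, \emph{On sufficient conditions for the boundedness of the Hardy--Littlewood maximal operator between weighted $L^p$-spaces with different weights}, Proc. London Math. Soc. 71 (1995), 135--157.

\bibitem{STW} A. Seeger, T. Tao and J. Wright, \emph{Singular maximal functions and Radon transforms near $L^1$}, Amer. J. Math. 126 (2004), 607--647.

\bibitem{St} E. M. Stein, \emph{Maximal functions: Spherical means}, Proc. Nat. Acad. Sci. U.S.A. 73 (1976), 2174--2175.

\bibitem{TV} S. Treil and A. Volberg, \emph{Entropy conditions in two weight inequalities for singular integral operators}, Adv. Math. 301 (2016), 499--548.

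\bibitem{Wa} D. K. Watson, \emph{Vector-valued inequalities, factorization, and extrapolation for a family of rough operators}, J. Funct. Anal. 121 (1994), 389--415.

\bibitem{Zh} Y. Zhou, \emph{The separated Orlicz bump theorem in $L^2$}, arXiv:2610.35949.

\end{thebibliography}

\end{document}
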